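\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\mom[1]{\langle #1\rangle}

\title{Globally Hyperbolic Moment Systems\\
of Arbitrary Order in the Knudsen Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$, we construct a first-order moment system which
approximates the hard-sphere Boltzmann equation with an error
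$O(\eps^k)$, where $\eps$ is the Knudsen number. The number of unknowns
does not depend on $\eps$. The system is Galilean invariant and globally
symmetric hyperbolic, conserves mass, momentum and energy, and satisfies
an exact nonlinear $H$-theorem. It reproduces the Navier--Stokes, Burnett
and all further Chapman--Enskog terms up to order $k$, and it is free of
the Bobylev instability. The error estimate is proved for the nonlinear
equations. It holds on finite time intervals for the Hilbert series of
any smooth Euler flow, and for all times after the initial layer for exact
Boltzmann solutions whose amplitude is a small multiple of $\eps$.
\end{abstract}

\section{Introduction}

The Chapman--Enskog expansion derives from the Boltzmann equation a
sequence of fluid models of increasing formal accuracy in the Knudsen
number $\eps$. The first two are the Euler and the Navier--Stokes
equations. In 1982, Bobylev \cite{Bob82} showed that the next two, the
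Burnett and the super-Burnett equations, are unstable at short
wavelengths. This raised a basic problem of rarefied gas dynamics: are
there closed macroscopic equations of any prescribed order of accuracy
which are well posed and obey the second law of thermodynamics?

Many partial answers are known. At the Burnett order, there are the
relaxation system of Jin and Slemrod \cite{JS} and the hyperbolic
equations of Bobylev \cite{Bob06}. The regularized 13-moment equations
reach the super-Burnett order \cite{ST,CW}, and in the linear regime they
have a symmetric form for general molecules \cite{LWYC}. A nonlinear
entropy stable extension of the Navier--Stokes equations is studied in
\cite{BAHA}. The work closest to ours is that of Cai, Li, Lu and Wang
\cite{CLLW}, who derive reduced models of arbitrary order for general
collision operators by asymptotic analysis. These models need not be
hyperbolic. For Maxwell molecules, their model of Burnett order is Grad's
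13-moment system \cite{Grad49}, which loses hyperbolicity arbitrarily
close to equilibrium \cite{CFL13}. The orders just mentioned are formal.
Rigorous nonlinear estimates are available at the Navier--Stokes level,
see e.g.\ \cite{DL,Ma}, and for Hilbert-type series \cite{Caf,Guo}, which
expand about a given flow. To our knowledge, no nonlinear model of
arbitrary order has been shown to be hyperbolic and entropy dissipating,
or to approximate Boltzmann solutions to that order.

Our starting point is the regularization of Grad's system by Cai, Fan and
Li \cite{CFL}. They observed that the transport part of a moment system
has a Hessenberg structure, in which each order is coupled to the next
order and to no higher one. They left the lower equations untouched and
obtained hyperbolicity by altering, in the highest equations, the terms
produced by the motion of the frame $(u,\theta)$. We use this structure
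to obtain accuracy as well. If the collision term is triangular, then an
error made in the highest equations descends one order at a time and
gains a factor $\eps$ at each step. The top of a long system can thus be
designed freely to meet structural requirements. For hard spheres,
however, collisions couple all orders, and a polynomial truncation only
approximates even the viscosity. Our main observation is that there is a
collision term which is block triangular, is dissipative, and has
\emph{exactly} the Chapman--Enskog expansion of hard spheres up to any
given order.

In this paper, this observation is used to answer the above question for
smooth periodic flows. For every $k$ we obtain a first-order system, for
finitely many moments and four auxiliary fields, in which $\eps$ appears
only as a factor $1/\eps$ in front of the source. It is Galilean
invariant, conserves mass, momentum and energy, and is symmetric
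hyperbolic and entropy dissipating at all states with positive density
and temperature (Theorem~\ref{thm:global}). Its Chapman--Enskog expansion
is correct through order $k$ (Theorem~\ref{thm:CE}), its equilibria are
stable (Theorem~\ref{thm:stable}), and its error is $O(\eps^k)$
(Theorems~\ref{thm:error}, \ref{thm:uniform} and~\ref{thm:final}). The
accuracy and stability results also hold for the system of \cite{CFL}
when it is supplied with our collision term. We give no explicit bound
on the number of moments, and we do not treat boundaries or shocks.

Several ingredients have precedents. Spaces spanned by Chapman--Enskog
functions are used in \cite{KTJ,CLLW}. Relaxation at a constant rate
outside a finite-dimensional space goes back to Gross and Jackson
\cite{GJ}. Generating potentials are due to Godunov \cite{God}, and our
potential truncates the exponential closure \cite{Lev}, as in \cite{BR}.
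The equation for the auxiliary fields is modelled on moving finite
elements \cite{MM}. The energy estimates follow the methods of Yong
\cite{Yong} and of Shizuta and Kawashima \cite{SK}.

Section~\ref{sec:pre} fixes the notation and states the known results
that we use. The collision term is constructed in Section~\ref{sec:coll}
and the transport part in Section~\ref{sec:entropy}.
Section~\ref{sec:error} proves the error estimate, and
Section~\ref{sec:long} extends it to infinite time.

\section{Preliminaries}\label{sec:pre}

Throughout the paper, an integer $k\ge4$ is fixed and $n=k+3$. A repeated
index $j$ is summed over $1,2,3$, and $\partial_j=\partial/\partial x_j$.
Constants $c,C$ do not depend on $\eps\in(0,1]$.

\subsection{Boltzmann equation in the moving frame}

We consider
\begin{equation}\label{eq:B}
\partial_tf+\xi\cdot\nabla_xf=\frac1\eps Q(f,f),
\qquad x\in\T^3=(\R/2\pi\mathbb Z)^3,\quad \xi\in\R^3,
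\end{equation}
where $Q$ is the symmetric bilinear collision operator of hard spheres.
Let $\omega(z)=(2\pi)^{-3/2}\ee^{-|z|^2/2}$, let $\PP_i$ be the
polynomials of degree at most $i$, and let
$\cN=\operatorname{span}\{1,z_1,z_2,z_3,|z|^2\}$. The inner product and
the norm of $L^2(\omega^{-1}\dd z)$ are written $(\cdot,\cdot)$ and
$|\cdot|$. Let $P_i$ be the orthogonal projection onto $\omega\PP_i$, and
$P^\perp$ that onto the complement of $\omega\cN$. Both extend to all
functions with sufficiently many moments. We call $G$ \emph{microscopic}
if $P^\perp G=G$.

Let $U=(\rho,u,\theta)$ be the density, velocity and temperature of $f$,
and $\cM_U$ the corresponding Maxwellian. Then
\begin{equation}\label{eq:frame}
f=\rho\theta^{-3/2}(\omega+G)(t,x,z),\qquad z=(\xi-u)/\sqrt\theta,
\end{equation}
with $G$ microscopic. Put $\kappa=\rho\sqrt\theta$, $LG=-2Q(\omega,G)$
and $\cQ(G)=-LG+Q(G,G)$. Equation \eqref{eq:B} becomes
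\begin{equation}\label{eq:Bframe}
\cT(\omega+G)=\frac\kappa\eps\,\cQ(G),
\end{equation}
where, with $D=\partial_t+(u+\sqrt\theta z)\cdot\nabla_x$,
\begin{equation}\label{eq:T}
\cT F=DF+(D\log\rho)F-\theta^{-1/2}Du\cdot\nabla_zF
-\tfrac12(D\log\theta)\,\nabla_z\cdot(zF).
\end{equation}

\subsection{Known properties of the collision operator}

Let
$\|G\|_{r,s}=\sum_{|\beta|\le r}\int(1+|z|)^s|\partial^\beta G|\dd z$ and
$\|G\|_s=\|G\|_{s,s}$. Let $\mathcal D$ be the class of $G$ such that
$(1+|z|)^l\omega^{-1/2}G$ is bounded for every $l$. We use the following
facts.
\begin{itemize}
\item[(K1)] $L$ is self-adjoint with kernel $\omega\cN$, and there is
$\lambda>0$ such that $(LG,G)\ge\lambda|G|^2$ for microscopic $G$ in its
domain. The class $\mathcal D$ is preserved by $Q$ and by
$L^{-1}P^\perp$.
\item[(K2)] $Q$ has microscopic values and commutes with translations and
orthogonal maps. In particular it obeys the Leibniz rule, and
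$\|Q(G,G')\|_s\le C\|G\|_{s+1}\|G'\|_{s+1}$.
\item[(K3)] For $r\ge0$, $s>2$ and microscopic $G$, one has
$\|\ee^{-tL}G\|_{r,s}\le C\ee^{-ct}\|G\|_{r,s}$. Hence $L$ is invertible
on the microscopic functions of this space, and
$\|L^{-1}G\|_{r,s}\le C\|G\|_{r,s}$.
\end{itemize}
The first two are classical, see \cite{Grad63} and
\cite[Chapter 7]{CIP}. The third is the spatially homogeneous case of the
semigroup estimate of \cite[Section 4]{GMM}; see also
\cite[Theorem 2.1]{BMM}.

\begin{lemma}\label{lem:class}
The class $\mathcal D^\infty$ of smooth functions with all derivatives in
$\mathcal D$ is preserved by $z^\alpha\partial^\beta$, by $Q$ and by
$L^{-1}P^\perp$.
\end{lemma}
\begin{proof}
Only the last operator needs an argument. Let $H\in\mathcal D^\infty$ be
microscopic. Then $G=L^{-1}H$ lies in $\mathcal D$ by (K1), and it is a
Schwartz function by (K3). The Leibniz rule gives
\[
L\partial^\beta G=\partial^\beta H
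+2\sum_{\gamma<\beta}\binom\beta\gamma
Q(\partial^{\beta-\gamma}\omega,\partial^\gamma G).
\]
If the derivatives of $G$ of lower order are in $\mathcal D$, then so is
the right hand side. By (K1) and the uniqueness in (K3),
$P^\perp\partial^\beta G\in\mathcal D$, and thus
$\partial^\beta G\in\mathcal D$.
\end{proof}

\subsection{Moment systems of Hessenberg type}

A moment vector of order $M$ is a linear functional $q\mapsto m[q]$ on
$\PP_M$, with components $m_\alpha=m[\xi^\alpha]$. For a function $F(z)$
we define the moment vector
\[
\mom F_U[q]=\rho\int q(u+\sqrt\theta z)F(z)\dd z .
\]
Let $\cA$ be the set of moment vectors with $\rho>0$ and $\theta>0$. Each
$m\in\cA$ has a unique representation
\[
m=\mom{\omega+w}_U,\qquad w\in W:=P^\perp(\omega\PP_M).
\]
The states with $w=0$ are the \emph{equilibria}. We study systems
\begin{equation}\label{eq:sys}
R(m):=\partial_tm+A_j(m)\partial_jm-\frac1\eps S(m)=0 .
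\end{equation}

\begin{definition}
Smooth matrices $A_j(m)$, defined on $\cA_r=\{m\in\cA:|w|<r\}$ for some
$r>0$, form a \emph{Hessenberg closure} if the following holds.
\begin{itemize}
\item[(H1)] There is a smooth positive definite $A_0(m)$ such that all
$A_0A_j$ are symmetric. At an equilibrium, $A_0$ is the quadratic form
$\mom X_U\mapsto\rho|X|^2$, $X\in\omega\PP_M$.
\item[(H2)] There are smooth functions $E_j(m)$, vanishing to order $n+1$
at $w=0$, such that
\[
(A_j(m)d)[q]=d[\xi_jq]+(E_j'(m)d)[q]
\]
for all moment vectors $d$ and all $q\in\PP_{M-1}$.
\end{itemize}
\end{definition}

\begin{example}
In the present variables, the regularized system of \cite{CFL} is given
by
\[
A_j(m)\mom X_U=\mom{(u_j+\sqrt\theta z_j)X}_U,\qquad X\in\omega\PP_M ;
\]
see \cite{CFL15}. Since $P_Mz_jP_M$ is symmetric, this is a Hessenberg
closure with $r=\infty$ and $E_j=0$.
\end{example}

\section{Triangular Collision Term}\label{sec:coll}

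We first collect the functions of $z$ which can occur in the
Chapman--Enskog expansion. Let $V_0=\{0\}$, and let $V_{i+1}$ be spanned
by $V_i$ and the functions
\begin{equation}\label{eq:V}
L^{-1}Q(G,G'),\qquad L^{-1}P^\perp z^\alpha\partial^\beta F,
\end{equation}
where $G,G'\in V_i$, $F\in\R\omega+V_i$, $|\alpha|\le2$ and
$|\beta|\le1$. By Lemma~\ref{lem:class}, $V=V_n$ is a finite-dimensional
space of microscopic functions in $\mathcal D^\infty$. It is invariant
under $O(3)$. Put
\[
b=\max\{|Lv|:v\in V,\ |v|=1\}\ge\lambda,\qquad \nu=4b^2/\lambda .
\]
The Hermite functions are complete and $V$ has finite dimension. We can
therefore fix $K\ge3$, as large as we wish, such that
\begin{equation}\label{eq:K}
|v-P_Kv|\le\frac b\nu|v|\qquad\text{for all }v\in V.
\end{equation}
The order of the moment system is any fixed integer
\begin{equation}\label{eq:M}
M\ge K+n .
\end{equation}
Since $b/\nu\le1/4$, the form $(v,P_Kv')$ is positive definite on $V$.
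Thus there is a unique $\Pi G\in V$ such that
\begin{equation}\label{eq:Pi}
(G-\Pi G,P_Kv)=0\qquad\text{for all }v\in V.
\end{equation}
The map $\Pi$ is an oblique projection onto $V$, and $\Pi=\Pi P_K$. It
recovers the elements of $V$ exactly from their moments of order at most
$K$, and it commutes with $O(3)$.

\begin{definition}
The source in \eqref{eq:sys} is
\begin{equation}\label{eq:S}
S(m)=\kappa\mom{\cQ^\sharp(w)}_U,\qquad
\cQ^\sharp(G)=\cQ(\Pi G)-\nu(G-\Pi G).
\end{equation}
The linear part of $\cQ^\sharp$ is $-L^\sharp$, where
$L^\sharp=L\Pi+\nu(1-\Pi)$.
\end{definition}

The Chapman--Enskog expansions of \eqref{eq:Bframe} and \eqref{eq:sys}
are the formal solutions $G=\sum_{i\ge1}\eps^iG_i$ and
$w=\sum_{i\ge1}\eps^iw_i$ whose coefficients are functions of $U$ and its
spatial derivatives. Time derivatives are eliminated by the conservation
laws.

\begin{theorem}\label{thm:CE}
For every Hessenberg closure, $P_{M-i}w_i=P_{M-i}G_i$ for $1\le i\le n$.
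In particular, the stress and the heat flux of \eqref{eq:sys} agree with
those of \eqref{eq:B} through order $\eps^n$.
\end{theorem}

The proof rests on the following properties of the source.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] $\cQ^\sharp=\cQ$ on $V$, and $S(m)[q]=0$ for $q\in\cN$.
\item[(ii)] $(L^\sharp G,G)\ge\frac\lambda4|G|^2$ for microscopic $G$.
\item[(iii)] If $d_\alpha=0$ for $|\alpha|\le K$, then
$S(m+d)=S(m)-\nu\kappa d$.
\item[(iv)] At an equilibrium, for $e=\mom X_U$ with $X\in\omega\PP_M$,
\[
S'e=-\kappa\mom{L^\sharp P^\perp X}_U,\qquad
A_0S'e\cdot e\le-\tfrac\lambda4\rho\kappa|P^\perp X|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate. For (ii), write $v=\Pi G$ and $v^c=G-v$. By
\eqref{eq:Pi} and \eqref{eq:K},
\[
\nu|(v^c,v)|=\nu|(v^c,v-P_Kv)|\le b|v||v^c| .
\]
Since $2b=\sqrt{\lambda\nu}$ and $\nu\ge\lambda$, it follows that
\begin{align*}
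(L^\sharp G,G)&=(Lv+\nu v^c,v+v^c)
\ge\lambda|v|^2+\nu|v^c|^2-2b|v||v^c|\\
&\ge\tfrac\lambda2\big(|v|^2+|v^c|^2\big)\ge\tfrac\lambda4|G|^2 .
\end{align*}
In (iii), $d=\mom X_U$ with $P_KX=0$. Adding $d$ changes neither $U$ nor
$\Pi w$, and it replaces $w$ by $w+X$. For (iv), the tangent space of the
equilibria is $\mom{\omega\cN}_U$, so the derivative of $w$ in the
direction $e$ is $P^\perp X$. This gives $S'e$. The inequality follows
from (H1) and (ii), because $L^\sharp P^\perp X$ is microscopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}]
The terms of order $\eps^{i-1}$ in \eqref{eq:Bframe} give
\begin{equation}\label{eq:rec}
LG_i=\sum_{l=1}^{i-1}Q(G_l,G_{i-l})
-\kappa^{-1}\{\cT(\omega+G)\}_{i-1},
\end{equation}
where the braces denote the coefficient of $\eps^{i-1}$. By \eqref{eq:T}
and \eqref{eq:V}, $G_i\in V_i$.

Let $i\le n$ and suppose that the theorem holds for smaller indices. By
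\eqref{eq:M}, $\Pi w_l=G_l$ for $l<i$. The terms $E_j$ are of order
$\eps^{n+1}$, so the two sets of conservation laws agree through order
$\eps^{i-1}$. Test \eqref{eq:sys} with $\PP_{M-i}$. By (H2), the
transport terms involve only moments of order at most $M-i+1$, and these
agree with the Boltzmann moments through order $\eps^{i-1}$. Comparison
with \eqref{eq:rec} yields
\[
P_{M-i}L^\sharp w_i=P_{M-i}LG_i=P_{M-i}L^\sharp G_i .
\]
Since $M-i\ge K$, we have $P_{M-i}L^\sharp=P_{M-i}L^\sharp P_{M-i}$.
Hence $X=P_{M-i}(w_i-G_i)$ satisfies $(L^\sharp X,X)=0$, and $X=0$ by
Lemma~\ref{lem:S}(ii).
\end{proof}

\section{Hyperbolic System with an Entropy}\label{sec:entropy}

In this section we use the freedom left by (H2) to obtain an exact
entropy law. We do so first near the equilibria, and then for all states.

\subsection{Balance laws near equilibrium}

Let $\mathfrak G$ be the group of the maps
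$f(\xi)\mapsto c_1f((\xi-v)/c_2)$, with $c_1,c_2>0$ and $v\in\R^3$. It
acts simply transitively on the Maxwellians, and it acts on $\cA$ without
changing $w$. Let $\cN_-\subset\cN$ be the set of logarithms of
Maxwellians. For a small $r_0>0$, consider the manifold
\[
\mathcal X=\Big\{(\ell,\varphi)\in\cN_-\times\PP_M:\
\varphi\perp\cN\text{ in }L^2(\ee^\ell\dd\xi),\
\int\varphi^2\ee^\ell\dd\xi<r_0^2\int\ee^\ell\dd\xi\Big\}.
\]
The map $p=\ell+\varphi$ from $\mathcal X$ to $\PP_M$ commutes with the
natural actions of $\mathfrak G$, and its differential at
$(\log\omega,0)$ is invertible. If $r_0$ is small, $p$ is therefore a
local coordinate everywhere on $\mathcal X$. Derivatives of functions on
$\mathcal X$ are taken with respect to $p$. For any polynomial $q$, put
\[
I_i(q)=\int q\,\ee^\ell\sum_{l=0}^i\frac{\varphi^l}{l!}\dd\xi .
\]
The potential, the moments and their fluxes are defined by
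\begin{equation}\label{eq:pot}
h=I_{n+2}(1),\qquad m=h',\qquad F_j[q]=h''[\xi_j,q].
\end{equation}

\begin{theorem}\label{thm:local}
For some $r>0$, \eqref{eq:pot} defines $p$, $h$ and $F_j$ as smooth
functions of $m\in\cA_r$. The matrices $A_j=\partial F_j/\partial m$ form
a Hessenberg closure. Classical solutions of
\begin{equation}\label{eq:bal}
\partial_tm+\partial_jF_j(m)=\frac1\eps S(m)
\end{equation}
satisfy
\begin{equation}\label{eq:H}
\partial_t\big(m[p]-h\big)+\partial_j\big(F_j[p]-m[\xi_j]\big)
=\frac1\eps S(m)[p]\le-\frac{\lambda\rho\kappa}{8\eps}|w|^2 ,
\end{equation}
and the entropy $m[p]-h$ has a positive definite Hessian in $m$.
\end{theorem}
\begin{proof}
Vary $p$ in the direction $\tilde q$, and let $\dot\ell$ be the variation
of $\ell$. The variation of $\varphi$ is $\tilde q-\dot\ell$, and so
\[
I_i(q)'[\tilde q]=I_{i-1}(q\tilde q)
+\frac1{i!}\int q\,\dot\ell\,\varphi^i\ee^\ell\dd\xi .
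\]
Thus the motion of the frame affects only the last term of the series.
Applying this twice, we get
\begin{equation}\label{eq:der}
m[q]=I_{n+1}(q)+O(|\varphi|^{n+2}),\qquad
h''[q,\tilde q]=I_n(q\tilde q)+O(|\varphi|^{n+1}),
\end{equation}
with smooth remainders.

For $\ell=\log\omega$, the first formula gives
\begin{equation}\label{eq:wphi}
U=(1,0,1)+O(|\varphi|^2),\qquad w=\omega\varphi+O(|\varphi|^2).
\end{equation}
Now $\mathcal X$ is the product of $\mathfrak G$ with its fibre over
$\log\omega$, and $\cA$ is the product of $\mathfrak G$ with $W$. The map
$m$ commutes with $\mathfrak G$, and by \eqref{eq:wphi} the induced map
$\varphi\mapsto w$ is a diffeomorphism near zero. Hence $m$ maps an
invariant neighbourhood of $\{\varphi=0\}$ diffeomorphically onto some
$\cA_r$.

At $\varphi=0$ we have $h''[q,q]=\int q^2\cM_U\dd\xi$. By continuity and
invariance, $h''$ is positive definite on $\cA_r$ if $r$ is small. Put
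$h^j=h'[\xi_j]$. Then $F_j=(h^j)'$ and $A_j=(h^j)''(h'')^{-1}$, so (H1)
holds with $A_0=(h'')^{-1}$. This matrix is the Hessian of the Legendre
transform $m[p]-h$. By \eqref{eq:der},
$F_j[q]-m[\xi_jq]=O(|w|^{n+1})$ for $q\in\PP_{M-1}$, which is (H2).

Testing \eqref{eq:bal} with $p$ gives the identity in \eqref{eq:H}. For
$\ell=\log\omega$, Lemma~\ref{lem:S}(i) and \eqref{eq:wphi} show that
\[
S(m)[p]=S(m)[\varphi]=-(L^\sharp w,w)+O(|w|^3).
\]
The quantity $S(m)[p]/(\rho\kappa)$ is invariant under $\mathfrak G$.
Lemma~\ref{lem:S}(ii) therefore gives the inequality in \eqref{eq:H} for
small $r$.
\end{proof}

\subsection{Extension to all states}

To extend \eqref{eq:bal} to all of $\cA$, we modify the potential far from
equilibrium. The modification depends on a frame
$y=(\bar u,\bar\theta)\in\R^3\times(0,\infty)$, and derivatives of the
frame then appear in the moment equations. In \cite{CFL}, terms of this
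kind are deleted. Here they are needed for the entropy law. We therefore
make $y$ an unknown and put their transpose into the equation for $y$.

Let $\varpi$ be the orthogonal projection of $\PP_M\subset L^2(\omega)$
onto the complement of $\cN$. On the convex open set
$\Omega=\{p:p-\varpi p\in\cN_-\}$, define
\[
\Phi_0(p)=\log\int\ee^{p-\varpi p}\dd z
+\frac12\int(\varpi p)^2\omega\dd z .
\]
Let $\mathcal B_\delta$ be the set of $p$ at $L^2(\omega)$-distance less
than $\delta$ from the line $\log\omega+\R$. For small $\delta$, the local
coordinate $p$ makes $h$ a function on $\mathcal B_{4\delta}$, with
$h'\in\cA_r$. Fix a smooth function of one variable with values in
$[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let
$\chi_\delta(p)$ be its value at the above distance divided by $\delta$.
Put
\[
\Phi=\Phi_0+\chi_\delta\,(\log h-\Phi_0),\qquad \hat h=\ee^\Phi .
\]

\begin{lemma}\label{lem:ext}
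For small $\delta$, the Hessian of $\hat h$ is positive definite on
$\Omega$, and $\hat h'$ is a diffeomorphism of $\Omega$ onto $\cA$.
Moreover, $\hat h=h$ on $\mathcal B_{2\delta}$,
$\hat h(p)=\int\ee^p\dd z$ on $\cN_-$, and $\hat h'[1]=\hat h$.
\end{lemma}
\begin{proof}
The function $\Psi=\log h-\Phi_0$ is unchanged when a constant is added to
$p$, and it vanishes on $\cN_-$. This gives the last three assertions.

At $\log\omega$, both $\log h$ and $\Phi_0$ have the gradient
$q\mapsto\int q\omega$ and the Hessian
$q\mapsto\int q^2\omega-(\int q\omega)^2$. Thus $\Psi$ vanishes there to
third order, and $\|\chi_\delta\Psi\|_{C^2}=O(\delta)$. The Hessian of
$\Phi_0$ is positive definite modulo constants on $\Omega$, and so is that
of $\Phi$ for small $\delta$. Since $\Phi'[1]=1$, the form
$\hat h''=\hat h(\Phi''+\Phi'\otimes\Phi')$ is positive definite.

The map $\Phi_0'$ is a diffeomorphism of $\Omega/\R$ onto the connected
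set $\{m\in\cA:\rho=1\}$: the component $p-\varpi p$ determines
$(u,\theta)$, and $\varpi p$ determines the remaining moments linearly.
For small $\delta$, $\Phi'$ takes values in the same set. It is an
injective local diffeomorphism by strict convexity. It agrees with
$\Phi_0'$ outside a compact set, so it is proper and hence onto. Adding
constants to $p$ gives all densities.
\end{proof}

Write $p^y(z)=p(\bar u+\bar\theta^{1/2}z)$, and define $\varpi_y$ by
$(\varpi_yq)^y=\varpi(q^y)$. Redefine the potentials as
\[
h^0(p,y)=\bar\theta^{3/2}\hat h(p^y),\qquad h^j=h^0_p[\xi_j],\qquad
m=h^0_p ,
\]
where the subscripts $p$ and $y$ denote partial derivatives. By
Lemma~\ref{lem:ext}, for each $y$ the map $p\mapsto m$ is a diffeomorphism
onto $\cA$. In what follows, $\mu$ is summed over $0,1,2,3$, with
$\partial_0=\partial_t$ and $u_0=1$. Set
\begin{align*}
\Gamma^\mu[q]&=\int_0^1h^\mu_{py}(p-\tau\varpi_yp,y)[\varpi_yq]\dd\tau,
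\qquad B^\mu=h^\mu_{py}-\Gamma^\mu,\\
\Sigma&=\rho\operatorname{diag}
(\bar\theta^{-1},\bar\theta^{-1},\bar\theta^{-1},\bar\theta^{-2})
+(B^0)^T(h^0_{pp})^{-1}B^0,\\
\hat S[q]&=\chi\,S(m)[q]
-(1-\chi)\rho\kappa\int\varpi(p^y)\,\varpi(q^y)\,\omega\dd z,
\qquad \chi=\chi_{\delta/2}(p^y).
\end{align*}
Here $\Gamma^\mu$ and $B^\mu$ map variations of $y$ to moment vectors.

\begin{definition}
The \emph{extended moment system} for $(m,y)$ is
\begin{subequations}\label{eq:glob}
\begin{align}
\partial_\mu\big(h^\mu_p\big)-\Gamma^\mu\partial_\mu y
&=\frac1\eps\hat S,\label{eq:globa}\\
(B^\mu)^T\partial_\mu p+\Sigma\,u_\mu\partial_\mu y
&=\frac\kappa\eps\,\Sigma\big((u,\theta)-y\big).
\end{align}
\end{subequations}
\end{definition}

\begin{theorem}\label{thm:global}
System \eqref{eq:glob} has the following properties on all of
$\cA\times\R^3\times(0,\infty)$.
\begin{enumerate}
\item It is symmetric hyperbolic and Galilean invariant.
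\item Mass, momentum and energy obey conservation laws. The mass flux is
$\rho u$ and the momentum flux is symmetric.
\item Classical solutions satisfy $\partial_\mu\eta^\mu\le0$, where
$\eta^\mu=h^\mu_p[p]-h^\mu$, and $\eta^0$ is strictly convex in $m$. The
source of \eqref{eq:glob} vanishes exactly when $w=0$ and $y=(u,\theta)$.
At these states, $\eta^0=\int(\cM_U\log\cM_U-\cM_U)\dd\xi$.
\item There is $r_1>0$ such that, in the region
\begin{equation}\label{eq:region}
|w|+|\bar u-u|/\sqrt\theta+|\bar\theta/\theta-1|<r_1,
\end{equation}
the system reduces to \eqref{eq:bal} and
\begin{equation}\label{eq:y}
\partial_ty+u\cdot\nabla_xy=\frac\kappa\eps\big((u,\theta)-y\big).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
1. In the variables $(p,y)$, the coefficient of $\partial_\mu$ is the
symmetric matrix
\[
\begin{pmatrix}h^\mu_{pp}&B^\mu\\(B^\mu)^T&u_\mu\Sigma\end{pmatrix}.
\]
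For $\mu=0$ it is positive definite, because $h^0_{pp}$ and its Schur
complement are. A change of inertial frame by a velocity $v$ replaces $p$
by $p(\cdot-v)$ and $\bar u$ by $\bar u+v$. It leaves $p^y$ and $h^0$
unchanged and replaces $h^j$ by $h^j+v_jh^0$. Thus $h^\mu$, and with it
$\Gamma^\mu$ and $B^\mu$, transform as space-time vectors, as does
$u_\mu$. The sources and $\Sigma$ are covariant. All the constructions
also commute with $O(3)$.

2. For $q\in\cN$ we have $\varpi_yq=0$, so $\Gamma^\mu[q]=0$ and
$\hat S[q]=0$. The mass flux is $h^0_{pp}[\xi_j,1]=m[\xi_j]$, and the
momentum flux is $h^0_{pp}[\xi_j,\xi_i]$.

3. For $p\in\cN_-$, the potentials $h^0=\int\ee^p$ and
$h^j=\int\xi_j\ee^p$ do not depend on $y$. Since $p-\varpi_yp\in\cN_-$,
\[
\Gamma^\mu[p]=h^\mu_y(p,y)-h^\mu_y(p-\varpi_yp,y)=h^\mu_y(p,y).
\]
On the other hand,
$(\partial_\mu h^\mu_p)[p]=\partial_\mu\eta^\mu+h^\mu_y\partial_\mu y$.
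Testing \eqref{eq:globa} with $p$ therefore gives
$\partial_\mu\eta^\mu=\hat S[p]/\eps$.

Where $p^y\in\mathcal B_{2\delta}$, the covariance of $h$ under
$\mathfrak G$ gives $h^0(p,y)=h(p)$. This includes the support of $\chi$,
so the inequality in \eqref{eq:H} applies there. Both terms of
$\hat S[p]$ are thus nonpositive, and $\hat S[p]=0$ forces $p\in\cN_-$,
that is, $\ee^p=\cM_U$. If also $y=(u,\theta)$, then
$p^y\in\log\omega+\R$, whence $w=0$ and $\eta^0$ has the stated value.
Conversely, the source clearly vanishes at these states. Finally,
$\eta^0$ is the Legendre transform of $h^0(\cdot,y)$, and so it is
strictly convex on the convex set $\cA$.

4. If $p^y\in\mathcal B_\delta$, then $p^y-\tau\varpi p^y$ lies in
$\mathcal B_\delta$ for $0\le\tau\le1$. The potentials are locally
independent of $y$ at all these points. Hence $\Gamma^\mu=B^\mu=0$ and
$\hat S=S$. The condition $p^y\in\mathcal B_\delta$ defines a
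$\mathfrak G$-invariant neighbourhood of $\{w=0,\ y=(u,\theta)\}$, and so
it contains a region \eqref{eq:region}.
\end{proof}

\section{Order of Accuracy}\label{sec:error}

We now turn the formal statement of Theorem~\ref{thm:CE} into an error
estimate. Let $0<T\le\eps^{-2}$, and let $a(t)$ satisfy
\begin{equation}\label{eq:a}
0<a\le1,\qquad |a'|\le a,\qquad \int_0^Ta\dd t\le C .
\end{equation}
Both $T$ and $a$ may depend on $\eps$. For small $\eps$, the second
condition implies
\begin{equation}\label{eq:conv}
\int_0^t\ee^{-c(t-\tau)/\eps}a(\tau)\dd\tau\le C\eps a(t).
\end{equation}
We write $g=O_s(\eps^ia)$ if all $(t,x)$-derivatives of $g$ of order at
most $s$ are bounded by $C\eps^ia(t)$. For functions of $z$, the bound is
meant in the norm $\|\cdot\|_s$.

\begin{definition}
Let $s=M+2n+3$. A family $f=f^\eps$ on $[0,T]\times\T^3\times\R^3$,
written as in \eqref{eq:frame}, is \emph{normal} if $U$ stays in a fixed
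compact subset of $\{\rho>0,\theta>0\}$ and
\[
\nabla_{t,x}U=O_s(a),\qquad G=O_s(\eps a),\qquad
\cT(\omega+G)-\frac\kappa\eps\cQ(G)=O_s(\eps^na).
\]
Its moment vector of order $M$ is denoted by $m^f$.
\end{definition}

\begin{example}
Take a $C^\infty$ solution of the compressible Euler equations on a fixed
interval $[0,T]$, without vacuum and of any amplitude. Let
$f=\sum_{i=0}^n\eps^if_i$ be its truncated Hilbert series, with smooth
initial values for the fluid parts of the $f_i$. These fluid parts solve
linear symmetric hyperbolic systems \cite{Caf}. By (K2) and (K3), the
$f_i$ are smooth in $(t,x)$ with values in the Schwartz space. The family
$f$ is a local Maxwellian up to $O(\eps)$ and solves \eqref{eq:B} up to
$O(\eps^n)$. It is thus normal with $a=1$. Normal families of exact
solutions are given in Section~\ref{sec:long}.
\end{example}

\begin{theorem}\label{thm:error}
Let $f$ be a normal family. Consider \eqref{eq:sys} with any Hessenberg
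closure and with data satisfying $\|m(0)-m^f(0)\|_{H^3}\le C\eps^n$. For
small $\eps$, the solution exists in $C([0,T];H^3(\T^3))$, and
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|m_\alpha(t)-m^f_\alpha(t)\|_{H^3}\le C\eps^k
\qquad\text{for }|\alpha|\le K.
\end{equation}
Moreover, $\|m(t)-m^f(t)\|_{H^3}\le C(\eps^k+\eps a(t))$.
\end{theorem}

Since $K\ge3$, the estimate covers the density, velocity, temperature,
stress and heat flux. Two lemmas prepare the proof. The first shows that
the new collision term is accurate along $f$.

\begin{lemma}\label{lem:cons}
A normal family satisfies
$\cQ^\sharp(G)-\cQ(G)=O_{M+2}(\eps^{n+1}a)$.
\end{lemma}
\begin{proof}
Keep the coefficients of $\cT$ and $\kappa$ equal to those of $f$, and put
\[
\Lambda(H)=L^{-1}\Big(Q(H,H)-\frac\eps\kappa P^\perp\cT(\omega+H)\Big).
\]
Normality and (K3) give $G=\Lambda(G)+O_s(\eps^{n+1}a)$. Let $G^{(0)}=0$
and $G^{(i+1)}=\Lambda(G^{(i)})$. By \eqref{eq:T} and \eqref{eq:V},
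$G^{(i)}$ takes values in $V_i$. We claim that
\[
G-G^{(i)}=O_{s-2i}(\eps^{i+1}a),\qquad 0\le i\le n .
\]
This holds for $i=0$. If it holds for some $i<n$, then
$G^{(i)}=O_{s-2i}(\eps a)$, and
\[
\Lambda(G)-\Lambda(G^{(i)})=L^{-1}\Big(Q(G+G^{(i)},G-G^{(i)})
-\frac\eps\kappa P^\perp\cT(G-G^{(i)})\Big).
\]
The operator $\cT$ costs at most one derivative and two powers of $z$. By
(K2) and (K3), the right hand side is $O_{s-2i-2}(\eps^{i+2}a)$, which
proves the claim.

Now $\cQ^\sharp(G^{(n)})=\cQ(G^{(n)})$, because $G^{(n)}\in V$. By (K2),
replacing $G^{(n)}$ by $G$ changes each side by
$O_{s-2n-1}(\eps^{n+1}a)$.
\end{proof}

The true moments still leave a residual of size $a$ in the highest
equations. The second lemma removes it without changing the low moments.
This is where the Hessenberg structure is used.

\begin{lemma}\label{lem:corr}
There is $\bar m$ such that $\bar m(0)=m^f(0)$,
$\bar m_\alpha=m^f_\alpha$ for $|\alpha|\le K$, and
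\[
\|\bar m-m^f\|_{C^4(\T^3)}\le C\eps a,\qquad
\|R(\bar m)\|_{C^4(\T^3)}\le C\eps^na .
\]
\end{lemma}
\begin{proof}
We construct $m^0,\dots,m^n$. Each $m^i$ has the same initial value and
the same components of order at most $K$ as $m^f$, and satisfies
$m^i-m^f=O(\eps a)$ in $C^{n+6-i}(\T^3)$. In $C^{n+5-i}(\T^3)$ it
satisfies
\begin{equation}\label{eq:ind}
R(m^i)=O(\eps^ia),\qquad
R_\alpha(m^i)=O(\eps^na)\quad\text{for }|\alpha|<M-i .
\end{equation}
Then $\bar m=m^n$ has the required properties.

Take $m^0=m^f$, for which $w=P_MG$. Since $\Pi P_M=\Pi$, we have
$S(m^f)=\kappa\mom{\cQ^\sharp(G)}_U$. Normality and
Lemma~\ref{lem:cons} give, for $q\in\PP_M$,
\[
R(m^f)[q]=\big(A_j(m^f)\partial_jm^f\big)[q]
-\partial_j\int\xi_jqf\dd\xi+O(\eps^na),
\]
with $M+2\ge n+5$ derivatives. The right hand side is $O(a)$. For
$q\in\PP_{M-1}$, by (H2), its first two terms add up to
$\partial_jE_j(m^f)[q]=O(\eps^{n+1}a)$. This is \eqref{eq:ind} for $i=0$.

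Given $m^i$ with $i<n$, let $d_\alpha=0$ for $|\alpha|<M-i$. For the other
$\alpha$, solve
\[
\partial_td_\alpha+\frac{\nu\kappa}\eps d_\alpha=-R_\alpha(m^i),
\qquad d_\alpha(0)=0 .
\]
The kernel $\exp(-\frac\nu\eps\int_\tau^t\kappa)$ and its spatial
derivatives are bounded by $C\ee^{-c(t-\tau)/\eps}$. By \eqref{eq:conv},
$d=O(\eps^{i+1}a)$ in $C^{n+5-i}$. Put $m^{i+1}=m^i+d$. By \eqref{eq:M},
$M-i>K$, so Lemma~\ref{lem:S}(iii) applies and gives
\[
R(m^{i+1})=A_j(m^{i+1})\partial_jm^{i+1}-A_j(m^i)\partial_jm^i
+O(\eps^na).
\]
The difference on the right is $O(\eps^{i+1}a)$. By (H2), its component
with index $|\alpha|<M-i-1$ equals
\[
\partial_j\big(d[\xi_j\xi^\alpha]+E_j(m^{i+1})[\xi^\alpha]
-E_j(m^i)[\xi^\alpha]\big).
\]
The first term vanishes and the others are $O(\eps^{n+1}a)$. This proves
\eqref{eq:ind} for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
By (H1), the system has a unique local solution in $H^3$. It continues as
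long as it is bounded in $H^3$ and stays in a compact subset of $\cA_r$
\cite[Chapter 2]{Majda}. Let $e=m-\bar m$, and work on the maximal
interval in $[0,T]$ on which
\begin{equation}\label{eq:boot}
\|e\|_{H^3}\le\eps^3 .
\end{equation}
Put $\tilde a=a+\eps^2$, so that $\int_0^T\tilde a\dd t\le C$. On this
interval, $m$ and $\bar m$ are within $C\eps\tilde a$ of the equilibrium
$\mom\omega_U$ of $f$. In particular $|S(m)|\le C\eps\tilde a$, and
\eqref{eq:sys} gives
\begin{equation}\label{eq:coef}
\|\nabla_xm\|_{H^2}+\|\partial_tm\|_{L^\infty}\le C\tilde a .
\end{equation}

We use the norm
$\|e\|_*^2=\sum_{|\beta|\le3}\eps^{2|\beta|}\|\partial_x^\beta e\|_{L^2}^2$.
Multiplication by a function in $H^3(\T^3)$ is bounded on $H^i$ for
$0\le i\le3$, so $\|ge\|_*\le C\|g\|_{H^3}\|e\|_*$. The error satisfies
\[
\partial_te+A_j(m)\partial_je=\frac1\eps S'(\bar m)e+N,
\]
where
\[
N=-\big(A_j(m)-A_j(\bar m)\big)\partial_j\bar m
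+\frac1\eps\big(S(m)-S(\bar m)-S'(\bar m)e\big)-R(\bar m).
\]
Taylor's formula, \eqref{eq:boot} and Lemma~\ref{lem:corr} give
\[
\|N\|_*\le C\tilde a\|e\|_*+C\eps^na .
\]
Apply $\eps^{|\beta|}\partial_x^\beta$ to the equation, with
$|\beta|\le3$. The commutators satisfy
\begin{align*}
\eps^{|\beta|}\big\|[\partial_x^\beta,A_j(m)]\partial_je\big\|_{L^2}
&\le C\eps^{|\beta|}\|\nabla_xm\|_{H^2}\|e\|_{H^{|\beta|}}
\le C\tilde a\|e\|_*,\\
\eps^{|\beta|-1}\big\|[\partial_x^\beta,S'(\bar m)]e\big\|_{L^2}
&\le Ca\,\eps^{|\beta|-1}\|e\|_{H^{|\beta|-1}}\le Ca\|e\|_* .
\end{align*}
For the stiff term, $A_0(m)S'(\bar m)$ differs by $O(\eps\tilde a)$ from
its value at an equilibrium. By Lemma~\ref{lem:S}(iv),
\[
\frac1\eps A_0(m)S'(\bar m)d\cdot d\le C\tilde a|d|^2
\qquad\text{for every vector }d .
\]

Let
$\mathcal E=\sum_{|\beta|\le3}\eps^{2|\beta|}
\int A_0(m)\partial_x^\beta e\cdot\partial_x^\beta e\dd x$, which is
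equivalent to $\|e\|_*^2$. Integration by parts, (H1), \eqref{eq:coef} and
the above bounds yield
\[
\frac{\mathrm d\mathcal E}{\mathrm dt}
\le C\tilde a\,\mathcal E+C\eps^na\sqrt{\mathcal E}.
\]
Gronwall's inequality and \eqref{eq:a} give $\|e\|_*\le C\eps^n$. Hence
$\|e\|_{H^3}\le C\eps^{n-3}=C\eps^k$. Since $k\ge4$, this improves
\eqref{eq:boot} for small $\eps$, and the interval is all of $[0,T]$. Both
assertions now follow from Lemma~\ref{lem:corr}.
\end{proof}

\section{Long Time Behavior}\label{sec:long}

The instability of the Burnett equations concerns small perturbations of a
gas at rest. We show that, in this situation, the moment system is stable
and remains accurate for all time.

\subsection{Stability of equilibria}

\begin{theorem}\label{thm:stable}
Consider \eqref{eq:sys} with any Hessenberg closure, and let $m_*$ be a
constant equilibrium. There are $c,C>0$ with the following property for
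all $\eps\in(0,1]$. If $m(0)$ has the same total mass, momentum and energy
as $m_*$, and $\|m(0)-m_*\|_{H^3}\le c\eps^2$, then the solution is global
and
\[
\|m(t)-m_*\|_{H^3}\le C\ee^{-c\eps t}\|m(0)-m_*\|_{H^3}.
\]
For the system linearized at $m_*$, the estimate holds without the
smallness condition. In particular, every nonconstant Fourier mode decays.
\end{theorem}
\begin{proof}
Identify $e=m-m_*=\mom X_{U_*}$ with $X\in\omega\PP_M$, and write
$e^\perp=P^\perp e$ and $\|\cdot\|=\|\cdot\|_{H^3}$. By (H2) and
Lemma~\ref{lem:S}(i), the spatial mean of $e-e^\perp$ stays zero. Let
$\mathcal E=\sum_{|\beta|\le3}\int A_0(m)\partial_x^\beta e\cdot
\partial_x^\beta e\dd x$. As long as $\|e\|$ is small, (H1) and
Lemma~\ref{lem:S}(iv) give
\begin{equation}\label{eq:E1}
\mathcal E'\le-\frac c\eps\|e^\perp\|^2+\frac C\eps\|e\|^3 .
\end{equation}

For a unit vector $\mathbf n$, the matrix
$A(\mathbf n)=\mathbf n_jA_j(m_*)$ is symmetric. It has no eigenvector in
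$\ker P^\perp=\omega\cN$. Indeed, if
$A(\mathbf n)\omega\psi=c_0\omega\psi$ with $\psi\in\cN$, then by (H2) the
cubic polynomial $(\mathbf n\cdot(u_*+\theta_*^{1/2}z)-c_0)\psi$ is
orthogonal to $\PP_{M-1}$ in $L^2(\omega)$, and so $\psi=0$. Under this
condition, \cite[Theorem 1.1]{SK} provides real skew-symmetric matrices
$\mathcal K(\mathbf n)$, smooth in $\mathbf n$, such that the symmetric
part of $\mathcal K(\mathbf n)A(\mathbf n)+P^\perp$ is positive definite.
In terms of the Fourier coefficients of $e$, put
\[
\mathcal I=-\sum_{l\in\mathbb Z^3\setminus\{0\}}|l|^5
\big(\mathrm i\mathcal K(l/|l|)\hat e(l),\hat e(l)\big).
\]
This is real, and $|\mathcal I|\le C\|e\|^2$. We have
\[
\partial_te+A_j(m_*)\partial_je
=-\frac{\kappa_*}\eps P_ML^\sharp e^\perp+N,
\qquad\|N\|_{H^2}\le\frac C\eps\|e\|^2 .
\]
Since $\hat e(0)=\hat e^\perp(0)$, Young's inequality gives
\begin{equation}\label{eq:E2}
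\mathcal I'\le-c\|e\|^2+\frac C{\eps^2}\|e^\perp\|^2+\frac C\eps\|e\|^3 .
\end{equation}
For a small fixed $c_1>0$, the functional $\mathcal E+c_1\eps\mathcal I$
is equivalent to $\|e\|^2$. By \eqref{eq:E1} and \eqref{eq:E2}, its
derivative is at most $-c\eps\|e\|^2+C\eps^{-1}\|e\|^3$. The cubic term is
absorbed when $\|e\|$ is a small multiple of $\eps^2$, and it is absent
for the linearized system. A continuity argument completes the proof.
\end{proof}

\subsection{Uniform error estimate}

For functions of $(x,\xi)$, let
\[
\|g\|_{(\sigma)}=\sum_{|\alpha|+|\beta|\le\sigma}
\big\|(1+|\xi|)^\sigma\partial_x^\alpha\partial_\xi^\beta g
\big\|_{L^1(\T^3\times\R^3)} .
\]
We use the following result of Briant, Merino-Aceituno and Mouhot
\cite[Theorem 2.3]{BMM}, whose time variable is our $\eps t$. For every
sufficiently large integer $\sigma$ there are $\delta_0,\gamma,C>0$ such
that, for small $\eps$ and for data
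\begin{equation}\label{eq:data}
f(0)=\omega+\eps g_0\ge0,\qquad\|g_0\|_{(\sigma)}\le\delta_0,\qquad
\iint g_0\psi\dd x\dd\xi=0\quad(\psi\in\cN),
\end{equation}
equation \eqref{eq:B} has a unique global solution in this space, and
\begin{equation}\label{eq:BMM}
\|f(t)-\omega\|_{(\sigma)}\le C\eps\ee^{-\gamma\eps t}.
\end{equation}
No other preparation of the data is required. They may produce an initial
layer and sound waves. We start the moment system after the layer, at
$t=1$; any fixed positive time would do.

\begin{theorem}\label{thm:uniform}
There are $\sigma$ and $\eps_0,C>0$ with the following property. Let
$\eps\le\eps_0$, and let $f$ solve \eqref{eq:B} with data \eqref{eq:data}.
Then \eqref{eq:sys}, with a given Hessenberg closure and $m(1)=m^f(1)$,
has a solution for all $t\ge1$, and
\[
\sup_{t\ge1}\|m_\alpha(t)-m^f_\alpha(t)\|_{H^3}\le C\eps^k
\qquad\text{for }|\alpha|\le K .
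\]
\end{theorem}
\begin{proof}
Let $a(t)=\eps\ee^{-\gamma\eps t}$, which satisfies \eqref{eq:a}. We first
show that $f$ is normal for $t\ge1$. In this part of the proof, $O(\cdot)$
denotes a bound in $C^i(\T^3;\|\cdot\|_i)$. The index $i$ drops by a fixed
amount at each of finitely many steps, and $\sigma$ is chosen so large
that it remains at least $3s$.

The function $g=f-\omega$ is $O(a)$ by \eqref{eq:BMM} and the Sobolev
inequality. It solves
\begin{equation}\label{eq:g}
\partial_tg+\frac1\eps Lg=N,\qquad
N=-\xi\cdot\nabla_xg+\frac1\eps Q(g,g).
\end{equation}
Let $t_l=1-2^{-l}$. Suppose that $g,\partial_tg,\dots,\partial_t^lg$ are
$O(a)$ for $t\ge t_l$. Since $a\le\eps$, (K2) gives $\partial_t^lN=O(a)$.
Apply $P^\perp\partial_t^l$ to \eqref{eq:g} and use Duhamel's formula at
each $x$. By (K3) and \eqref{eq:conv},
\[
\partial_t^lP^\perp g
=O\big(\ee^{-c(t-t_l)/\eps}a(t_l)+\eps a(t)\big)=O(\eps a)
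\qquad\text{for }t\ge t_{l+1}.
\]
It follows that
$\partial_t^{l+1}g=\partial_t^lN-\eps^{-1}L\partial_t^lP^\perp g=O(a)$ for
$t\ge t_{l+1}$. By induction,
\[
\partial_t^lg=O(a),\qquad\partial_t^lP^\perp g=O(\eps a)
\qquad\text{for }t\ge1,\quad l\le s+1 .
\]
Thus $U-(1,0,1)=O_{s+1}(a)$. By Taylor's formula,
$\cM_U=\omega+(1-P^\perp)g+O(a^2)$, and so
$f-\cM_U=P^\perp g+O(a^2)=O(\eps a)$. The same holds for the time
derivatives. The change of variable \eqref{eq:frame} then gives
$G=O_s(\eps a)$. As $f$ solves \eqref{eq:B} exactly, it is normal.

Theorem~\ref{thm:error} now proves the estimate on $[1,T_1]$, where
$T_1=1+\eps^{-2}$. Let $m_*$ be the moment vector of $\omega$. For
$t\ge T_1$,
\[
\|m^f(t)-m_*\|_{H^3}\le Ca(t)\le C\ee^{-\gamma/\eps}.
\]
The last assertion of Theorem~\ref{thm:error} therefore gives
$\|m(T_1)-m_*\|_{H^3}\le C\eps^k$. The total mass, momentum and energy of
$m$ are those of $m_*$. By Theorem~\ref{thm:stable}, the solution is
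global and $\|m(t)-m_*\|_{H^3}\le C\eps^k$ for $t\ge T_1$. The triangle
inequality completes the proof.
\end{proof}

It remains to transfer the estimates to the extended system. With
Theorem~\ref{thm:global}, this gives one system having all the properties
announced in the introduction.

\begin{theorem}\label{thm:final}
Theorems~\ref{thm:error} and~\ref{thm:uniform} hold for the extended
moment system \eqref{eq:glob}, with the initial value $y=(u,\theta)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:local}, they hold for \eqref{eq:bal}. For the
solutions constructed in their proofs, $U$ stays in a compact set,
$|w|\le C\eps$ and $|\nabla_{t,x}U|\le C$. Solve the linear equation
\eqref{eq:y} along particle paths. This gives $|y-(u,\theta)|\le C\eps$.
For small $\eps$, the pair $(m,y)$ therefore stays in the region
\eqref{eq:region} and solves \eqref{eq:glob}. It is the only classical
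solution with these data, because \eqref{eq:glob} is symmetric hyperbolic.
\end{proof}

\appendix
\section{Table of Symbols}

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{lp{10.5cm}}
$k$, $n$ & Order of accuracy, and $n=k+3$.\\
$K$, $M$ & Order of the moments read by $\Pi$, and order of the system;
see \eqref{eq:K} and \eqref{eq:M}.\\
$U$, $\kappa$ & $U=(\rho,u,\theta)$ and $\kappa=\rho\sqrt\theta$.\\
$G$, $w$ & Microscopic parts of $f$ and of $m$ in the moving frame.\\
$\mom F_U$ & Moment vector of $\rho\theta^{-3/2}F((\xi-u)/\sqrt\theta)$.\\
$\cA$, $\cA_r$ & States with $\rho,\theta>0$, and those with $|w|<r$.\\
$V$, $\Pi$ & Space of Chapman--Enskog functions and the oblique projection
onto it; see \eqref{eq:V} and \eqref{eq:Pi}.\\
$\cQ^\sharp$, $S$ & Triangular collision term and its moments; see
\eqref{eq:S}.\\
$p$, $h$ & Entropy variable and potential; see \eqref{eq:pot}.\\
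$y$ & Auxiliary frame $(\bar u,\bar\theta)$.\\
$R$, $a$ & Residual \eqref{eq:sys} and time weight \eqref{eq:a}.
\end{tabular}
\end{center}

\end{document}
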